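# The exact strength of Halin's infinite ray theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Six versions of Halin's infinite ray theorem are known to be true. We determine all implications among them over $\mathsf{RCA}_0$. Five are equivalent to the principle that every infinite arithmetic class is Dedekind-infinite. One of these five is the Bowler–Carmesin–Pott theorem on edge-disjoint double rays, which is therefore a theorem of hyperarithmetic analysis. The sixth, Halin's theorem on vertex-disjoint double rays, is strictly stronger. All six are strictly weaker than $\Sigma^1_1$ choice, and none implies $\Delta^1_1$ comprehension. This answers several questions of Barnes, Goh and Shore, including their main one.

## 1. Introduction

Let $\mathsf{IRT}_{XYZ}$ state that a countable graph with $k$ disjoint rays for every $k$ has an infinite sequence of disjoint rays. The subscripts specify:

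- undirected or directed graphs ($X=\mathrm U,\mathrm D$);
- vertex- or edge-disjointness ($Y=\mathrm V,\mathrm E$);
- single or double rays ($Z=\mathrm S,\mathrm D$).

Halin proved $\mathsf{IRT}=\mathsf{IRT}_{\rm UVS}$ and $\mathsf{IRT}_{\rm UVD}$ [6, 7]. The other single-ray versions are also true (see [1]), and Bowler, Carmesin and Pott proved $\mathsf{IRT}_{\rm UED}$ [2]. The two directed double-ray versions are open problems of graph theory (see [8] for recent work), and we do not settle them.

A *theorem of hyperarithmetic analysis* (THA) is a statement that holds in every $\mathrm{HYP}(A)$ and whose $\omega$-models are closed under hyperarithmetic reduction.

### Previous results

The best results I know of are those of Barnes, Goh and Shore [1].

- The four single-ray versions and $\mathsf{IRT}_{\rm UVD}$ are provable in $\Sigma^1_1\text{-}\mathsf{AC}_0$ and are THAs. They obtained no upper bound for $\mathsf{IRT}_{\rm UED}$.
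- Among the six theorems, $\mathsf{RCA}_0$ proves DES $\to$ DVS $\to$ UVS and DES $\to$ UES. With $\Sigma^1_1$ induction, UVD $\to$ UVS.
- No version follows from $\Delta^1_1\text{-}\mathsf{CA}_0$.
- With $\Sigma^1_1$ induction, every version strictly implies $\mathsf{ABW}$, the statement that every infinite arithmetic subclass of $2^{\mathbb N}$ has an accumulation point.

The separations use work of Conidis [4]. Goh [5] showed that, with $\Sigma^1_1$ induction, $\mathsf{ABW}$ implies finite-$\Sigma^1_1\text{-}\mathsf{AC}$. This is choice for arithmetic formulas $A(n,\cdot)$ that have a finite positive number of solutions for each $n$.

Barnes, Goh and Shore left open whether any of their five THAs is equivalent to $\Sigma^1_1\text{-}\mathsf{AC}_0$, calling this "the most important issue".

### New results

Let $\mathsf{DI}$ ("Dedekind-infinite") be $\mathsf{ACA}_0$ together with the following scheme, for arithmetic formulas $A$ with parameters:

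> If for every $k$ there is a sequence of $k$ distinct sets satisfying $A$, then there is an infinite sequence of distinct sets satisfying $A$.

Clearly $\Sigma^1_1\text{-}\mathsf{AC}_0$ proves $\mathsf{DI}$.

**Theorem A.** Over $\mathsf{RCA}_0$, each of
$$\mathsf{IRT}_{\rm UVS},\quad \mathsf{IRT}_{\rm UES},\quad \mathsf{IRT}_{\rm DVS},\quad \mathsf{IRT}_{\rm DES},\quad \mathsf{IRT}_{\rm UED}$$
is equivalent to $\mathsf{DI}$, and $\mathsf{IRT}_{\rm UVD}$ implies $\mathsf{DI}$. In particular, $\mathsf{IRT}_{\rm UED}$ is provable in $\Sigma^1_1\text{-}\mathsf{AC}_0$ and is a THA.

**Theorem B.** Each of the following holds in some $\omega$-model of $\mathsf{ACA}_0$.

1. $\mathsf{DI}+\neg\mathsf{IRT}_{\rm UVD}$.
2. $\mathsf{IRT}_{\rm UVD}+\neg\Delta^1_1\text{-}\mathsf{CA}$.
3. $\mathsf{IRT}_{\rm UVD}+\Delta^1_1\text{-}\mathsf{CA}+\neg\Sigma^1_1\text{-}\mathsf{AC}$.
4. finite-$\Sigma^1_1\text{-}\mathsf{AC}+\neg\mathsf{ABW}$.

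Thus, over $\mathsf{RCA}_0$,
$$\Sigma^1_1\text{-}\mathsf{AC}\ \Longrightarrow\ {\rm UVD}\ \Longrightarrow\ {\rm UVS}\equiv{\rm UES}\equiv{\rm DVS}\equiv{\rm DES}\equiv{\rm UED},$$
and neither arrow reverses, even with full induction. All six theorems are incomparable with $\Delta^1_1\text{-}\mathsf{CA}_0$. The separations also hold for the maximum-cardinality versions $\mathsf{IRT}^*_{XYZ}$, which have the same $\omega$-models [1, Proposition 6.3]. These results answer Questions 9.1, 9.2, 9.4 and 9.5 of [1].

### Results used

- **(F1)** Every $\mathsf{IRT}_{XYZ}$ implies $\mathsf{ACA}_0$, and its $\omega$-models are closed under hyperarithmetic reduction. Each directed version implies the corresponding undirected version [1, Theorem 5.9 and Proposition 5.3].
- **(F2)** $\Sigma^1_1\text{-}\mathsf{AC}_0$ proves $\mathsf{IRT}_{\rm UVD}$ [1, Theorem 5.10] and holds in every $\mathrm{HYP}(A)$ [9, §VIII.4].
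- **(F3)** In each single-ray setting, $\mathsf{ACA}_0$ proves the following: if there is a sequence whose $k$th term is a family of $k$ disjoint rays, then there are infinitely many disjoint rays [1, Theorem 8.2].
- **(F4)** In $\mathsf{ACA}_0$, the solutions of an arithmetic formula are in arithmetic bijection with the branches of a subtree of $\mathbb N^{<\mathbb N}$ ([9, Lemma V.5.4]; [1, Lemma 6.6]).

In $\mathsf{ACA}_0$ we also use König's lemma, Ramsey's theorem for pairs and triples [9, §III.7], and the finite Menger theorems. By König's lemma, the vertex form of Menger's theorem also holds between two finite sets in a countable graph.

Each recursion in Sections 2–4 chooses finite objects satisfying a fixed arithmetic condition in fixed parameters. Taking least choices makes it a recursion in $\mathsf{ACA}_0$.

For a path or ray $R$, we write $Rx$, $xR$ and $xRy$ for its segments up to $x$, from $x$, and from $x$ to $y$.

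## 2. Canonical families of rays

Work in $\mathsf{ACA}_0$. Fix a directed or undirected graph $G$ and one of the two meanings of "disjoint". Paths in directed graphs are directed.

For rays $R,S$, write $R\preceq S$ if, for every finite vertex set $F$, there is a path in $G-F$ from $R$ to $S$. Since $F$ may contain initial segments of the rays, this is a preorder. Let $\sim$ be the associated equivalence relation. Rays with infinitely many common vertices are equivalent. Hence finitely many pairwise inequivalent rays have pairwise vertex-disjoint tails.

A *bundle* is a nonempty finite sequence $\mathbf R=(R_i)_{i<k}$ of disjoint rays. For bundles of the same length, write

- $\mathbf R\sim\mathbf S$ if, after a permutation, $R_i\sim S_i$ for all $i$;
- $\mathbf R=^*\mathbf S$ if, after a permutation, $R_i$ and $S_i$ share a tail for all $i$.

A *stem* is a tuple $s=(P_0,\dots,P_{k-1};F)$ of disjoint nonempty finite paths and a finite set $F$ of *forbidden* vertices. A bundle of length $k$ *fits* $s$ if each $R_i$ begins with $P_i$ and has no later vertex in $F$.

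A stem $t$ *refines* $s$ if its paths extend the corresponding paths of $s$, the added vertices avoid $F$, and its forbidden set includes $F$. A bundle fitting $t$ then fits $s$. Put
$$U(\mathbf R)=\{s:\text{some bundle }\mathbf R'=^*\mathbf R\text{ fits }s\}.$$
This set is uniformly arithmetic in $G$ and $\mathbf R$, because $\mathbf R'$ is specified by finite data.

The first lemma is a linking lemma of a kind familiar in ubiquity theory (compare [3]).

**Lemma 2.1.** If $\mathbf R\sim\mathbf S$, then $U(\mathbf R)=U(\mathbf S)$.

*Proof.* It suffices to show that if $\mathbf R$ fits $s=(P_0,\dots,P_{k-1};F)$ and $R_i\preceq S_i$ for all $i$, then $s\in U(\mathbf S)$.

Choose $a_i\in R_i$ such that $a_iR_i$ avoids $F$ and all the $P_j$. Let $F'$ consist of $F$ and the vertices of all the $R_ia_i$. Passing to tails, assume that every $S_i$ avoids $F'$.

For $l=1,\dots,2k$ in turn, choose paths $Q_{l,i}$ ($i<k$) in $G-F'$ from some $r_{l,i}\in R_i$ to some $s_{l,i}\in S_i$. Choose them all pairwise vertex-disjoint, and so far out that
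$$s_{l,i}S_i\ \text{ avoids }\ a_jR_jr_{l',j}\qquad\text{for all }l'<l\text{ and }j<k.\tag{1}$$
Then choose $b_i\in S_i$ beyond all the $s_{l,i}$, such that $b_iS_i$ avoids all the paths $a_jR_jr_{l,j}$ and $Q_{l,j}$. Let $H$ be the union of the $2k^2$ walks
$$W_{l,i}=a_iR_ir_{l,i}\,Q_{l,i}\,s_{l,i}S_ib_i .$$

Call vertices *elements* in the vertex-disjoint setting, and edges *elements* in the edge-disjoint setting. An element lies on at most one $R_i$, at most one $S_j$ and at most one $Q_{l,i}$. If it lies on the $R$-part of $W_{l,i}$ and on the $S$-part of $W_{l',j}$, then $l'\le l$ by (1). It therefore lies on at most $2k+2$ of the walks. Since
$$(k-1)(2k+2)<2k^2,$$
fewer than $k$ elements cannot meet all the walks.

Menger's theorem now gives disjoint paths $L_i$ in $H$ from $a_i$ to $b_{\pi(i)}$, for some permutation $\pi$. In the edge setting, apply it after adding a source and a sink with one edge to $a_i$ and one edge from $b_i$ for each $i$. Each new edge lies on only $2k$ of the extended walks.

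The walks $R_ia_i\,L_i\,b_{\pi(i)}S_{\pi(i)}$ are disjoint. The $i$th begins with $P_i$ and afterwards avoids both $F$ and $P_i$. In the vertex setting these walks are rays. In the edge setting they become rays on deleting finitely many closed subwalks after $P_i$. The resulting bundle witnesses $s\in U(\mathbf S)$. ∎

We next recover a bundle from $U(\mathbf R)$, by the usual construction of a generic point in an orbit closure.

**Lemma 2.2.** There is an arithmetic operation $c$ on bundles such that $c(\mathbf R)$ depends only on $U(\mathbf R)$, and $U(c(\mathbf R))=U(\mathbf R)$.

*Proof.* Say that $t=(P_0,\dots,P_{k-1};F)$ *secures* $u$ if a stem refining $u$ can be obtained from $t$ as follows. Keep $F$, permute the paths, and replace an initial segment $P_ix_i$ of each path by a path that ends at $x_i$ and has all its vertices in $F$. We need two observations.

(a) *If $\mathbf Q$ fits $t$ and $t$ secures $u$, then $u\in U(\mathbf Q)$.*

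Make the same replacements in $\mathbf Q$. The result is a bundle, because every vertex of $Q_i$ after $P_i$ is outside $F$, and every edge after $P_i$ has an endpoint outside $F$. This bundle fits $u$.

(b) *If $\mathbf Q$ fits $s$ and $u\in U(\mathbf Q)$, then $\mathbf Q$ fits a refinement $t$ of $s$ that secures $u$. The paths of $t$ can be taken arbitrarily long, and its forbidden set can include any given finite set.*

A bundle fitting $u$ is obtained from $\mathbf Q$ by permuting and replacing initial segments. Let $F$ contain the replacement paths, the forbidden sets of $s$ and $u$, and the given finite set. For the paths of $t$, take sufficiently long initial segments of the $Q_i$ containing all their vertices in $F$.

Now enumerate $U=U(\mathbf R)$ in increasing order as $u_0,u_1,\dots$. Let $t_0=u_0$. Let $t_{n+1}$ be the least member of $U$ that refines $t_n$, secures $u_n$, has paths of length at least $n$, and forbids all vertices less than $n$. It exists by (b), applied to a bundle $\mathbf R'=^*\mathbf R$ fitting $t_n$.

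The unions of the paths form a bundle $c(\mathbf R)$ fitting every $t_n$. By (a), $U\subseteq U(c(\mathbf R))$.

Conversely, let $u\in U(c(\mathbf R))$. By (b), $c(\mathbf R)$ fits a stem $t$ securing $u$. For large $n$, the stem $t_n$ refines $t$. So some $\mathbf R'=^*\mathbf R$ fits $t$, and (a) gives $u\in U$. ∎

The operation $c$ preserves length and is idempotent. Call $\mathbf R$ *canonical* if $c(\mathbf R)=\mathbf R$. This is an arithmetic property. By Lemma 2.1, distinct canonical bundles are inequivalent.

For undirected $G$ and a finite vertex set $X$, let $C(X,R)$ be the component of $G-X$ containing a tail of $R$. Put $C(X,\mathbf R)=\bigcup_iC(X,R_i)$. Then
$$C(X,c(\mathbf R))=C(X,\mathbf R).\tag{2}$$
Indeed, $\mathbf R$ fits a stem with forbidden set $X$ whose paths end outside $X$. This stem determines $C(X,\cdot)$ for every bundle fitting it, and it belongs to $U(c(\mathbf R))$.

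**Lemma 2.3.** Given an infinite sequence of distinct canonical bundles, there is a sequence whose $k$th term consists of $k$ disjoint tails of rays occurring in those bundles.

*Proof.* Such a family of tails is specified by finite data satisfying an arithmetic condition. So it suffices to show that one exists for each $k$.

If none exists for $k$, then every listed bundle has length less than $k$, and the listed rays fall into fewer than $k$ equivalence classes. The listed bundles then fall into finitely many equivalence classes, a contradiction. ∎

## 3. Single rays and the reversals

**Proposition 3.1.** $\mathsf{DI}$ implies all four single-ray versions.

*Proof.* From $k$ disjoint rays we obtain canonical bundles of lengths $1,\dots,k$. So a graph with arbitrarily many disjoint rays has arbitrarily many canonical bundles. Apply $\mathsf{DI}$, Lemma 2.3 and (F3). ∎

**Proposition 3.2.** Every $\mathsf{IRT}_{XYZ}$ implies $\mathsf{DI}$ over $\mathsf{RCA}_0$.

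*Proof.* By (F1), we may work in $\mathsf{ACA}_0$ and consider only undirected versions. By (F4), it suffices to consider a tree $T$ with arbitrarily many branches.

Form $G$ from two copies of $T$ by joining the two copies of each node. Any $k$ distinct branches give $k$ vertex-disjoint double rays: above a level where they have all split, join the two copies of each branch. So $G$ satisfies the hypothesis of every undirected version. The conclusion of each version yields an infinite sequence of edge-disjoint single rays in $G$.

A ray in $G$ projects to a walk in $T$, with pauses, that visits each node at most twice. It therefore converges to a branch, which it determines arithmetically. Three edge-disjoint rays cannot converge to the same branch, since each would use one of the two copies of any sufficiently high edge of that branch. Deleting repetitions gives an infinite sequence of distinct branches. ∎

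## 4. Edge-disjoint double rays

Graphs in this section are undirected, and bundles are vertex-disjoint. Several ideas come from Bowler, Carmesin and Pott [2]: using pairs of rays, splicing them at separators of bounded size, and joining them by paths that use few other rays. Our argument needs only finite approximations to the given double rays, which removes the need to choose a sequence of them.

Lemmas 4.1–4.4 are proved in $\mathsf{ACA}_0$.

**Lemma 4.1.** A connected graph with an infinite sequence of vertex-disjoint rays has infinitely many edge-disjoint double rays.

*Proof.* Extend the union of the rays to a spanning tree: add the $n$th edge exactly when its endpoints are not connected by the rays together with the earlier edges. Root this tree. The rays determine distinct branches. Let $T$ be their union.

If some node has infinitely many children in $T$, pair up these children to obtain the double rays.

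Otherwise $T$ is finitely branching and has infinitely many splitting nodes. By König's lemma, some branch $f$ contains infinitely many splitting nodes $x_0,x_1,\dots$, listed in order. Choose a ray leaving $f$ at each $x_i$, and join the rays at $x_{2i}$ and $x_{2i+1}$ along $f$. ∎

Call a graph *$d$-narrow* if it has no $d+1$ vertex-disjoint rays.

**Lemma 4.2.** Let $G$ be $d$-narrow. Let $R_0,S_0,R_1,S_1,\dots$ be pairwise edge-disjoint rays, with $R_m$ vertex-disjoint from $S_m$. Suppose that for every $m$ and every finite edge set $F$, one component of $G-F$ contains tails of both $R_m$ and $S_m$. Then $G$ has infinitely many edge-disjoint double rays.

*Proof.* We choose pairwise edge-disjoint paths $Q_m$ from $R_m$ to $S_m$, each sharing edges with at most $2d$ listed rays.

At step $m$, let $F$ contain the edges of the earlier paths, and all edges preceding one of these on a listed ray. Then $F$ is finite. The edges of $G-F$ are partitioned into *pieces*: the remaining tails of the listed rays, and single edges on no listed ray.

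Take a shortest sequence of pieces from the tail of $R_m$ to the tail of $S_m$ in which consecutive pieces share a vertex. Nonconsecutive pieces are vertex-disjoint, so at most $2d$ of the pieces are rays. Their union contains a suitable $Q_m$.

Colour $m<n$ by whether $Q_m$ shares an edge with $R_n\cup S_n$, and whether $Q_n$ shares an edge with $R_m\cup S_m$. On an infinite homogeneous set, the bound $2d$ forces both answers to be no. For $m$ in this set, the graphs $R_m\cup Q_m\cup S_m$ are edge-disjoint, and each contains a double ray. ∎

**Lemma 4.3.** Let $G$ be $d$-narrow and let $\mathbf R=(R,S)$ be a bundle. There are a finite vertex set $Z$ and vertex sets $X_j$ in $G-Z$ such that, with $C_j=C(X_j\cup Z,\mathbf R)$,
$$|X_j|\le d,\qquad X_{j+1}\cup C_{j+1}\subseteq C_j,\qquad \bigcap_jC_j=\varnothing .$$

*Proof.* A vertex $v$ *dominates* $R$ if $v\in C(X,R)$ for every finite $X\not\ni v$. Two such vertices are joined by a path avoiding any given finite set of other vertices. If there were infinitely many, we could build $d+1$ disjoint rays by extending finite paths in turn to unused dominating vertices. So the set $Z$ of vertices dominating $R$ or $S$ is finite.

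Work in $G-Z$. Write $C(X)$ for $C(X\cup Z,\mathbf R)$, and $\partial C(X)$ for its set of outside neighbours. Then $\partial C(X)\subseteq X$ and $C(\partial C(X))=C(X)$.

Say that $W$ *cuts off* $F$ if $F\cap C(W)=\varnothing$. This implies $C(W)\subseteq C(F)$. Call a finite set *tight* if no smaller set cuts it off.

*Claim. For every finite $F$ there is a tight $W$ with $W\cup C(W)\subseteq C(F)$.*

For each $v\in F$, take finite sets witnessing that $v$ dominates neither $R$ nor $S$. Let $X$ be the union of $F$ and these sets, with $Z$ removed. No vertex of $F$ has a neighbour in $C(X)$. So $B=\partial C(X)$ satisfies $B\cup C(B)\subseteq C(F)$.

Let $W$ be a smallest set cutting off $B$. It is tight, since any set cutting off $W$ cuts off $B$. Minimality gives $W=\partial C(W)$, so $W\cup C(W)\subseteq B\cup C(B)$. This proves the claim.

Enumerate the vertices as $v_0,v_1,\dots$. Put $X_0=\varnothing$, and obtain $X_{j+1}$ from the claim with $F=X_j\cup\{v_j\}$. It remains to bound $|X_j|$.

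A finite set meeting every $X_j$–$X_{j+1}$ path cuts off $X_j$. By tightness and Menger's theorem, there are $|X_j|$ disjoint such paths meeting $X_j\cup X_{j+1}$ only at their ends. Their interiors lie in $C_j\setminus(X_{j+1}\cup C_{j+1})$. Concatenating these systems from level $j$ onwards gives $|X_j|$ disjoint rays. Hence $|X_j|\le d$. ∎

A *pair* will mean two vertex-disjoint finite paths, each oriented from its start to its end. Call a bundle $\mathbf R=(R,S)$ *$k$-rich* if both of the following hold.

(i) After deleting any set of fewer than $k$ edges, one component contains tails of both $R$ and $S$.

(ii) For every finite vertex set $Z$ there is a finite vertex set $A$ such that, for every finite $X$, the graph $G-Z$ has $k$ edge-disjoint pairs whose paths start in $A$ and end in $C(X,\mathbf R)$.

This property is arithmetic and is preserved when $k$ decreases.

**Lemma 4.4.** If $G$ is $d$-narrow and $\mathbf R$ is $k$-rich for every $k$, then $G$ has infinitely many edge-disjoint double rays.

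*Proof.* Take $Z,X_j,C_j$ from Lemma 4.3. Let $E_j$ be the set of edges of $G-Z$ with an endpoint in $C_j$. These sets decrease and have empty intersection. All pairs below lie in $G-Z$.

The *type at $j$* of a pair lists, for the vertices $x\in X_j$ in increasing order, the status of the pair's edge entering $x$ and of its edge leaving $x$. A status is "absent", "in $E_j$" or "outside $E_j$". There are at most $e=10^d$ types in all. A pair *crosses* $[j,j']$ if its paths start outside $X_j\cup C_j$ and end in $C_{j'}$.

*Step 1: finding one type.* Colour each triple $n<j<j'$ by the set of types $\tau$ for which there are $n+1$ edge-disjoint pairs that cross $[j,j']$ and have type $\tau$ at both $j$ and $j'$. Let $H$ be an infinite homogeneous set.

Its colour is nonempty. To see this, let $n=\min H$ and take $A$ from (ii) for $Z$ and $k=(n+1)e(e+1)^2$. Choose $e+1$ levels $j>n$ in $H$ with $A\cap(X_j\cup C_j)=\varnothing$. There are $k$ edge-disjoint pairs crossing all these levels. Each has the same type at two of the levels, and for some $n+1$ pairs the two levels and the type coincide.

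Fix $\tau$ in the colour of $H$. Keep only the levels in $H\setminus\{\min H\}$ and renumber them $0,1,\dots$. The element of $H$ preceding the new level $n$ is at least $n$. So for each $n$ there are edge-disjoint pairs $W_{n,0},\dots,W_{n,n}$ crossing $[n,n+1]$, all of type $\tau$ at both levels.

*Step 2: splicing.* Let $D_m$ consist of the oriented edges of $W_{m,m}$ outside $E_{m+1}$, together with those of $W_{n,m}$ in $E_n\setminus E_{n+1}$ for all $n>m$. Its in- and out-degrees are as follows.

- Outside $X_{m+1}\cup C_{m+1}$, they are those of $W_{m,m}$.
- On $C_n\setminus(X_{n+1}\cup C_{n+1})$, for $n>m$, they are those of $W_{n,m}$.
- On $X_n$, for $n>m$, the edges outside $E_n$ come from $W_{n-1,m}$ and those inside come from $W_{n,m}$. The types agree, so the degrees are again those of $W_{n,m}$.

Thus the two starts of $W_{m,m}$ have in-degree $0$ and out-degree $1$. Every other vertex has both degrees $0$ or both degrees $1$. Following the edges from the two starts gives two vertex-disjoint rays.

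For each $n$, only finitely many edges of $D_m$ lie outside $E_n$. So these rays have tails in every $C_n$. Let $R_m,S_m$ be tails with all their edges in $E_m$. For $m<m'$, the graphs $D_m$ and $D_{m'}$ share no edge of $E_{m'}$. Hence all the rays $R_m,S_m$ are pairwise edge-disjoint.

*Step 3: joining.* Given a finite edge set $F$, choose $n$ such that $C_n$ contains no endpoint of an edge of $F$. Each component of $C_n$ contains a tail of $R$ or $S$. By (i), all of $C_n$ lies in one component of $G-F$. So Lemma 4.2 applies. ∎

**Proposition 4.5.** $\mathsf{DI}$ implies $\mathsf{IRT}_{\rm UED}$.

*Proof.* Suppose $G$ is a counterexample. By Proposition 3.1 and Lemma 4.1, each component of $G$ is $d$-narrow for some $d$.

Let $\mathcal C$ be the arithmetic class of canonical bundles consisting of two rays in the same component. There is no infinite sequence of distinct members of $\mathcal C$. If such a sequence met infinitely many components, it would give a double ray in each of them. If infinitely many terms lay in one component, Lemma 2.3 would contradict narrowness. So by $\mathsf{DI}$ there is a $b$ such that $\mathcal C$ has no sequence of $b$ distinct members.

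Given $k\geq1$, take $kb$ edge-disjoint double rays. Split each into a bundle of two rays and apply $c$. By (2) with $X=\varnothing$, the results lie in $\mathcal C$. So some $\mathbf R\in\mathcal C$ arises from $k$ of the double rays.

This $\mathbf R$ is $k$-rich. For (i), one of the $k$ double rays survives the deletion; apply (2) with $X$ the set of endpoints of the deleted edges. For (ii), take tails of the $2k$ rays avoiding $Z$, let $A$ be the set of their starts, and truncate them using (2).

The arithmetic class
$$\{(k,\mathbf R):\mathbf R\in\mathcal C\text{ is }k\text{-rich}\}$$
therefore has arbitrarily many members. By $\mathsf{DI}$, it contains an infinite sequence of distinct members. Fewer than $b$ bundles occur in this sequence, so one of them is $k$-rich for every $k$. Lemma 4.4, applied to its component, gives a contradiction. ∎

Propositions 3.1, 3.2 and 4.5, together with (F1) and (F2), prove Theorem A.

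## 5. Tagged forests

We use two variants of Steel's forcing with tagged trees [10]. Lemmas 5.1–5.4 adapt his retagging arguments, and we prove them in full.

Fix a countable transitive model $V$ of a sufficiently large finite fragment of ZFC. Write $\omega_1$ for $\omega_1^V$. The letters $K,L$ denote subsets of $\omega$ that belong to $V$.

A *node* is a nonempty finite sequence of natural numbers. Its *index* is its first entry, and nodes of length one are *roots*. A condition $p$ consists of:

- a finite set $t_p$ of nodes, closed under nonempty initial segments;
- tags $h_p:t_p\to\omega_1\cup\{\infty\}$ that strictly decrease from parent to child, with the convention $\infty>\infty>\alpha$ for ordinals $\alpha$;
- a set $m_p\subseteq h_p^{-1}(\infty)$ of *marked* nodes, closed under nonempty initial segments and containing every root in $t_p$.

We put $q\le p$ if $t_q\supseteq t_p$, $h_q\supseteq h_p$ and $m_q\cap t_p=m_p$. This is the *thick* forcing. The *thin* forcing also requires marked nodes with the same index to be comparable. Statements apply to both forcings unless we say otherwise.

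A $V$-generic filter $\Gamma$ gives a tagged, marked forest $T$. Let $h$ be its tagging, and $T_j$ its tree of index $j$. By density, every root occurs, every marked node has a marked child, and every node has children of all smaller tags.

The *$K$-formulas* are built in $V$, using negation and countable conjunction, from the atoms

- "$\sigma\in T$", for any node $\sigma$;
- "$\sigma$ is marked", for nodes $\sigma$ with index in $K$.

A *$K$-name* is a sequence $(\varphi_n)\in V$ of $K$-formulas. Its value is $\{n:\varphi_n\text{ is true}\}$. Let $M_K=M_K[\Gamma]\subseteq V[\Gamma]$ be the collection of these values.

The $M_K$ increase with $K$. Arithmetic statements about $K$-names translate uniformly into $K$-formulas, so $M_K$ is an $\omega$-model of $\mathsf{ACA}_0$ containing $T$.

For $\beta<\omega_1$, the statement $h(\sigma)=\beta$ is expressed by an $\varnothing$-formula, by recursion on $\beta$. The formula says that $\sigma\in T$ and that the tags of its children are exactly the ordinals below $\beta$.

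Let $p^\alpha$ and $h^\alpha$ result from replacing all tags $\ge\alpha$ by $\infty$. For $\alpha<\omega_1$, let $\mathbb P_\alpha$ be the set of conditions whose ordinal tags are below $\alpha$. It is countable in $V$.

Write $p\approx_{\alpha,K}q$ if $t_p=t_q$, $h_p^\alpha=h_q^\alpha$, and the marks agree at indices in $K$. If moreover $h_p=h_q$, call $p$ and $q$ *$K$-twins*.

**Lemma 5.1 (retagging).**

(a) If $p\approx_{\alpha+\omega,K}q$ and $p'\le p$, then there is $q'\le q$ with $p'\approx_{\alpha,K}q'$.

(b) For every $K$-formula $\varphi$ there is $\alpha<\omega_1$ such that $p\approx_{\alpha,K}q$ implies $(p\Vdash\varphi\iff q\Vdash\varphi)$.

We say that such an $\alpha$ *suffices* for $\varphi$. Larger ordinals then suffice too. In particular, $K$-twins force the same $K$-formulas.

*Proof.* (a) Let $t_{q'}=t_{p'}$, and copy $q$ on the old nodes. Treat each new node $\tau$ as follows.

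- If $\tau$ is a root, or is marked in $p'$ and has index in $K$, mark it and tag it $\infty$.
- If its tag in $p'$ is below $\alpha+\omega$, keep that tag.
- Otherwise leave it unmarked and tag it $\alpha+(N-|\tau|)$.

Here $N$ is a fixed integer so large that the tags in the last case exceed $\alpha$ and all tags of $p'$ below $\alpha+\omega$.

The parent of a newly marked node is marked. In the second case, the parent either keeps its $p'$-tag or has a tag above all retained tags below $\alpha+\omega$. In the third case, the parent has a tag $\ge\alpha+\omega$ or the tag $\alpha+(N-|\tau|+1)$. So $q'$ is a condition, and it is as required.

(b) Argue by induction in $V$. By (a), $\omega$ suffices for atoms. If $\alpha$ suffices for $\varphi$, then (a) shows that $\alpha+\omega$ suffices for $\neg\varphi$. For a conjunction, take the supremum. ∎

**Lemma 5.2.** The tree $T_j$ has a branch in $M_K$ if and only if $j\in K$. All nodes on such a branch are marked. In the thin case, the branch is therefore unique.

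*Proof.* If $j\in K$, the leftmost marked branch is in $M_K$.

Conversely, suppose a branch with $K$-name $\dot f$ passes through a non-root $\sigma$ that is unmarked or has index outside $K$. Take $p\in\Gamma$, with $\sigma\in t_p$, forcing the $K$-formula "$\dot f$ is a branch through $\sigma$". Let $\alpha$ suffice for this formula.

Unmark $\sigma$ and its extensions in $t_p$, and replace their $\infty$-tags by sufficiently large decreasing ordinal tags. This gives $q\approx_{\alpha,K}p$. Then $q$ forces a branch through a node with an ordinal tag, which is impossible. ∎

**Lemma 5.3 (bounding).** Let $\mathcal N\in V$ be a set of $K$-names, and let $A$ be arithmetic with parameters in $M_K$. Suppose that each $A(n,\cdot)$ has a solution named in $\mathcal N$. Then this remains true for some $\mathcal N_0\subseteq\mathcal N$ that is countable in $V$. Consequently $M_K\models\Sigma^1_1\text{-}\mathsf{AC}$.

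*Proof.* Fix $K$-names for the parameters, and let $p\in\Gamma$ force the hypothesis. In $V$, choose for every $n$ and every $q\le p$:

- an extension $r(n,q)\le q$ and a name $\dot Y(n,q)\in\mathcal N$ such that $r(n,q)\Vdash A(n,\dot Y(n,q))$;
- an ordinal $\alpha(n,q)$ sufficing for this formula.

Closing off in $\omega$ steps gives a limit $\lambda<\omega_1$ such that $p\in\mathbb P_\lambda$, and $\alpha(n,q)+\omega<\lambda$ for all $n$ and all $q\le p$ in $\mathbb P_\lambda$. Let $\mathcal N_0$ consist of the names chosen for these $n$ and $q$.

Now let $q\le p$ be arbitrary. Then $q^\lambda\le p$ and $q^\lambda\approx_{\lambda,K}q$. By Lemma 5.1, some extension of $q$ forces $A(n,\dot Y(n,q^\lambda))$. By density, $\mathcal N_0$ is as required.

For the last assertion, let $\mathcal N$ consist of all $K$-names. The values of the names in $\mathcal N_0$ form a sequence in $M_K$, from which solutions can be selected arithmetically. ∎

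**Lemma 5.4 (descent).** Let $\dot Y$ be an $L$-name with value $Y$, and let $p\in\Gamma$. Suppose that no $K$-twins below $p$ decide a statement $n\in\dot Y$ in opposite ways. Then $Y\in M_K$.

*Proof.* Choose $\alpha$ with $p\in\mathbb P_\alpha$ that suffices for all the statements $n\in\dot Y$ and their negations. Call $q\in\mathbb P_\alpha$ *correct* if $q\le p$, $t_q\subseteq T$, $h_q=h^\alpha{\restriction}t_q$, and its marks at indices in $K$ agree with the generic marks. For each $q$, correctness is expressed by a $K$-formula.

If $r\in\Gamma$ extends $p$ and decides $n\in\dot Y$, then $r^\alpha$ is correct and makes the same decision.

Any two correct conditions extend to $K$-twins. To see this, use the union of their node sets, tag it by $h^\alpha$, and mark a new node exactly when it is a root or is generically marked with index in $K$. So correct conditions never make opposite decisions.

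Hence $n\in Y$ if and only if some correct condition forces $n\in\dot Y$. As $\mathbb P_\alpha$ is countable in $V$, this gives a $K$-name for $Y$. ∎

**Lemma 5.5.** $M_L\cap M_{L'}=M_{L\cap L'}$.

*Proof.* Let $p\in\Gamma$ force that an $L$-name $\dot Y$ and an $L'$-name $\dot Y'$ have the same value. Given $(L\cap L')$-twins $q,q'\le p$, form $r\le p$ by using the marks of $q$ at indices in $L$ and those of $q'$ elsewhere. Then $r$ is an $L$-twin of $q$ and an $L'$-twin of $q'$. So $q$ and $q'$ cannot decide $n\in\dot Y$ oppositely. Apply Lemma 5.4. ∎

**Lemma 5.6.** Let $L_0\supseteq L_1\supseteq\cdots$ be a sequence in $V$ with intersection $K$. Suppose an arithmetic formula $A$ with parameters in $M_K$ has exactly one solution $Y$ in $M_{L_0}$, and that $Y\in M_{L_i}$ for all $i$. Then $Y\in M_K$.

*Proof.* Fix $K$-names for the parameters and an $L_0$-name $\dot Y$ for $Y$. Let $p\in\Gamma$ force the hypotheses. Let $q,q'\le p$ be $K$-twins with $q\Vdash n\in\dot Y$.

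Choose $i$ such that no node of $t_q$ has index in $L_i\setminus K$. There are $r\le q$ and an $L_i$-name $\dot Z$ such that $r$ forces the $L_i$-formula "$A(\dot Z)$ and $n\in\dot Z$".

Form $r'$ from $r$ by changing the marks at indices outside $L_i$: there, mark just the roots and the nodes marked in $q'$. Then $r'\le q'$, and $r'$ is an $L_i$-twin of $r$. So $r'$ forces the same formula. By uniqueness, $r'\Vdash n\in\dot Y$. Thus $q'$ does not force $n\notin\dot Y$, and Lemma 5.4 applies. ∎

In the thick forcing, $K$-twins $q,q'$ have a *union*: the condition with the same nodes and tags and with marks $m_q\cup m_{q'}$. It need not extend $q$ or $q'$, but it extends every $p$ that both extend.

**Lemma 5.7 (thick forcing).**

(a) Let $r$ be the union of $K$-twins $q,q'$. For every generic $\Gamma'\ni r$ there is a generic $\Gamma''\ni q$ that gives all $K$-names the same values and satisfies $M_L[\Gamma'']\subseteq M_L[\Gamma']$ for every $L$. The same holds for $q'$.

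(b) Let $K\subseteq L$. If an arithmetic formula $A$ with parameters in $M_K$ has exactly one solution in $M_L$, then that solution is in $M_K$.

*Proof.* (a) For $s\le r$, let $\pi(s)$ result from unmarking all nodes that equal or extend a member of $m_r\setminus m_q$. The map $\pi$ preserves order, and $\pi(r)=q$. If $u\le\pi(s)$, then adding the marks of $s$ to $u$ gives a condition $s'\le s$ with $\pi(s')=u$.

So preimages of sets dense below $q$ are dense below $r$. Hence the image of $\Gamma'$ generates a generic filter $\Gamma''\ni q$. It has the same forest as $\Gamma'$, and its marks are obtained by erasing those in finitely many cones with indices outside $K$. Both assertions follow.

(b) Let $p\in\Gamma$ force that the $L$-name $\dot Y$ names the unique solution. Suppose $K$-twins below $p$ decide $n\in\dot Y$ oppositely. By (a), their union forces that $M_L$ contains a solution containing $n$ and a solution omitting $n$. The union extends $p$, a contradiction. Apply Lemma 5.4. ∎

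## 6. Proof of Theorem B

Each model will be an increasing union $M=\bigcup_nM_{K_n}$, and hence an $\omega$-model of $\mathsf{ACA}_0$. Each $K_n$ belongs to $V$, but the sequence $(K_n)$ need not. We use the fact that $V[\Gamma]$ is countable.

### Part 1: $\mathsf{DI}$ without $\mathsf{IRT}_{\rm UVD}$

Use the thin forcing, and identify the index set with $\omega\times\omega$. List the arithmetic formulas with one free set variable and parameters in $V[\Gamma]$ as $A_0,A_1,\dots$.

Put $K_0=\varnothing$. Given $K_n$, let
$$L_i=K_n\cup\{(n,l):l\ge i\}.$$

*Claim. If $A$ has parameters in $M_{K_n}$, then for all large $i$, either $A$ has infinitely many solutions in $M_{L_i}$, or all its solutions in $M_{L_i}$ lie in $M_{K_n}$.*

The solution sets decrease with $i$. If one is finite, they are constant and finite from some $i_0$ on. Each member of this finite set is singled out by an initial segment. Lemma 5.6, applied to $(L_i)_{i\ge i_0}$, puts it in $M_{K_n}$. This proves the claim.

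Let $K_{n+1}=L_i$, with $i$ large enough for all those $A_e$, $e\le n$, whose parameters are in $M_{K_n}$.

*The model satisfies $\mathsf{DI}$.* Let $A$ have parameters in $M$ and infinitely many solutions in $M$. If it had only finitely many solutions in each $M_{K_n}$, the construction would make these finite sets eventually constant, a contradiction. So some $M_{K_n}$ contains the parameters and infinitely many solutions. By Lemma 5.3, it contains an infinite sequence of distinct solutions.

*The model fails $\mathsf{IRT}_{\rm UVD}$.* For each $n$, join a new vertex $v_n$ to the roots of all the trees $T_{(n,l)}$. The resulting forest is in $M$. By Lemma 5.2, each component contains a double ray belonging to $M$.

Each $T_{(n,l)}$ has at most one branch in $M$, so every double ray in $M$ passes through some $v_n$. An infinite sequence of vertex-disjoint double rays would therefore meet infinitely many components. But it would belong to some $M_{K_m}$, which by Lemma 5.2 has rays only in the first $m$ components. ∎

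### Double rays in the thick models

**Proposition 6.1.** For the thick forcing, every increasing union $M=\bigcup_nM_{K_n}$ satisfies $\mathsf{IRT}_{\rm UVD}$.

*Proof.* Here "disjoint" means vertex-disjoint. Let $G\in M_K$, where $K=K_{n_0}$, have arbitrarily many disjoint double rays in $M$. If this holds in a single $M_{K_n}$ with $n\ge n_0$, we are done by Lemma 5.3 and (F2).

Otherwise each such model has a finite bound on the number of disjoint double rays. Fix $L=K_n\supseteq K$. We show that if $M_L$ has $k$ disjoint double rays, then so does $M_K$. This contradicts the bound for $M_K$.

*Claim. For every ray $R\in M_L$ there is a finite $X$ such that every ray of $M_L$ in $C(X,R)$ is equivalent to $R$.*

Suppose not, and let $X$ be finite. In $M_L$, take a ray $S\not\sim R$ in $C(X,R)$. Choose a finite $X_1\supseteq X$ separating tails of $S$ and $R$, and take a ray $S'\not\sim R$ in $C(X_1,R)$. Joining tails of $S$ and $S'$ gives a double ray $D\in M_L$ inside $C(X,R)$.

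Neither tail of $D$ is equivalent to $R$, so $C(X',R)$ misses $D$ for some finite $X'\supseteq X$. Repeating this gives arbitrarily many disjoint double rays in $M_L$, contrary to the bound. This proves the claim.

Now take $k$ disjoint double rays in $M_L$. Delete one edge from each to obtain a bundle $\mathbf R$ of $2k$ rays. Choose one $X$ satisfying the claim for all these rays. Let $s$ be a stem fitted by $\mathbf R$, with forbidden set $X$, whose paths end outside $X$.

Every bundle in $M_L$ that fits $s$ is equivalent to $\mathbf R$. By Lemmas 2.1 and 2.2, $c(\mathbf R)$ is therefore the unique solution in $M_L$ of
$$\text{“}\mathbf Q\text{ is a canonical bundle and }s\in U(\mathbf Q)\text{”}.$$
This formula is arithmetic, and its only set parameter is $G$. By Lemma 5.7(b), $c(\mathbf R)\in M_K$.

So $M_K$ contains a bundle fitting $s$. Its rays have the same initial vertices as those of $\mathbf R$. Restoring the deleted edges gives $k$ disjoint double rays in $M_K$. ∎

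### Part 2: failure of $\Delta^1_1$ comprehension

Use the thick forcing. Choose $z\in2^\omega\setminus V[\Gamma]$, and put
$$K_n=\{2m+z(m):m<n\}.$$
By Proposition 6.1, $M\models\mathsf{IRT}_{\rm UVD}$. By Lemma 5.2,
$$z(m)=1\iff T_{2m+1}\text{ has a branch in }M\iff T_{2m}\text{ has no branch in }M.$$
So $z$ is $\Delta^1_1$-definable over $M$ from $T$, but $z\notin M$. ∎

### Part 3: $\Delta^1_1$ comprehension without choice

Use the thick forcing with $K_n=\{0,\dots,n-1\}$. Again $M\models\mathsf{IRT}_{\rm UVD}$. By Lemma 5.2, every $T_j$ has a branch in $M$, but no sequence in $M$ chooses a branch of each. So $\Sigma^1_1\text{-}\mathsf{AC}$ fails.

Let $A_0,A_1$ be arithmetic with parameters in $M_K$, where $K$ is finite. Suppose that for each $n$, exactly one of $A_0(n,\cdot)$ and $A_1(n,\cdot)$ has a solution in $M$. Let $Y$ be the set of $n$ for which $A_1(n,\cdot)$ does.

Apply Lemma 5.3, with index set $\omega$, to $A_0\vee A_1$ and the set of all $L$-names with $L$ finite. The resulting countable set $\mathcal N_0$ gives a name $\dot Y$ for $Y$, whose $n$th formula is $\bigvee_{\dot Z\in\mathcal N_0}A_1(n,\dot Z)$. Let $p\in\Gamma$ force the hypothesis on $A_0,A_1$ and that $\dot Y$ names the set defined above.

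Suppose $K$-twins below $p$ decide $n\in\dot Y$ oppositely. By Lemma 5.7(a), their union forces that both $A_0(n,\cdot)$ and $A_1(n,\cdot)$ have solutions in $M$. This is impossible below $p$. Lemma 5.4 now gives $Y\in M_K$. So $M\models\Delta^1_1\text{-}\mathsf{CA}$. ∎

### Part 4: finite choice without $\mathsf{ABW}$

Use the thin forcing, and identify the index set with $2^{<\omega}$. A *state* is a pair $(K,\rho)$, where $K$ is a finite set of binary strings and $\rho$ is a binary string. A state $(K',\rho')$ *extends* $(K,\rho)$ if $K'\supseteq K$, $\rho'\supseteq\rho$, and every member of $K'\setminus K$ extends $\rho$.

Let $A(n,Y)$ be arithmetic with parameters in $V[\Gamma]$. A state *kills* $A$ if, for some $n$, it has no extension $(K',\rho')$ such that $A(n,\cdot)$ has a solution in $M_{K'}$.

Choose successively extending states $(K_i,\rho_i)$ meeting the following countably many requirements.

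- The set $\bigcup_iK_i$ is infinite, and $z=\bigcup_i\rho_i$ is an infinite sequence outside $V[\Gamma]$.
- For each $A$, some term either kills $A$ or has no extension that kills $A$.
- For each $A,n,m$, consider the states $(K,\rho)$ for which $A(n,\cdot)$ has at least $m$ solutions in $M_K$. If these are dense below some term, then one of them is a term.

*Finite choice holds.* Let $A$ have parameters in $M$, and let each $A(n,\cdot)$ have a finite positive number of solutions in $M$. No term kills $A$. So some term $(K,\rho)$, with the parameters in $M_K$, has no extension that kills $A$.

Suppose that $A(n,\cdot)$ has no solution in $M_K$. Given any extension $(K',\rho')$ of $(K,\rho)$, choose $\rho''\supseteq\rho'$ longer than every string in $K'$. The state $(K,\rho'')$ does not kill $A$. So there is a finite set $J$ of extensions of $\rho''$ such that $A(n,\cdot)$ has a solution in $M_{K\cup J}$.

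Since $(K\cup J)\cap K'=K$, Lemma 5.5 shows that this solution is not in $M_{K'}$. Thus $(K'\cup J,\rho')$ extends $(K',\rho')$ and adds a new solution. Iterating, the third requirement gives infinitely many solutions in $M$, a contradiction.

Hence every $A(n,\cdot)$ has a solution in $M_K$, and Lemma 5.3 supplies a choice sequence.

*$\mathsf{ABW}$ fails.* Consider the arithmetic class of binary sequences
$$\sigma\,0^{f(0)}1\,0^{f(1)}1\cdots,\qquad \sigma\in2^{<\omega},\quad f\text{ a branch of }T_\sigma .$$
By Lemma 5.2, its members in $M$ are points $x_\sigma\supset\sigma$, one for each $\sigma\in\bigcup_iK_i$. For each $i$, all but finitely many of these $\sigma$ extend $\rho_i$. So the $x_\sigma$ converge to $z$. Since $z\notin M$, the class is infinite in $M$ and has no accumulation point in $M$. ∎

This completes the proof of Theorem B.
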